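\documentclass[reqno,10pt]{article}
\usepackage[hmargin=1in, vmargin=1.25in, a4paper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\S\thesection.}{1ex}{}
\titleformat{\subsection}{\normalfont\bfseries\filcenter}{\S\thesubsection.}{1ex}{}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dir}{{\mathrm{Dir}}}
\newcommand{\mix}{{\mathrm{mix}}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}

\begin{document}

\title{A short proof of P\'olya's conjecture\\ for Dirichlet eigenvalues of annuli%
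\thanks{\textbf{MSC(2020):} Primary 35P15. Secondary 34B24, 34L15.
\textbf{Keywords:} Laplacian, eigenvalue counting function, annulus, Sturm--Liouville problem, trace.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Filonov, Levitin, Polterovich, and Sher that every planar annulus satisfies P\'olya's conjecture for the Dirichlet Laplacian. The eigenvalue counting function is bounded by the trace of an operator on a finite-dimensional space of radial functions, and this trace is bounded by Weyl's term using the Cauchy--Schwarz inequality. The proof requires no Bessel functions, no lattice point estimates, no splitting of the parameter space, and no computer. As a by-product, we obtain P\'olya's inequality for annuli with an Aharonov--Bohm flux and a radially non-decreasing density.
\end{abstract}

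{\small\tableofcontents}

\section{Introduction and main results}\label{sec:intro}

\subsection{Preliminaries}

For a bounded domain $\Omega\subset\mathbb{R}^2$, write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ for the eigenvalues of its Dirichlet Laplacian, each repeated according to its multiplicity, and set
\[
\mathcal{N}^\Dir_\Omega(\lambda):=\#\left\{n\in\mathbb{N}:\lambda_n(\Omega)\le\lambda^2\right\}.
\]
P\'olya's conjecture \cite{Polya54} asserts that this function always stays below the leading term of Weyl's asymptotics:
\begin{equation}\label{eq:Polya}
\mathcal{N}^\Dir_\Omega(\lambda)<\frac{\area(\Omega)}{4\pi}\lambda^2\qquad\text{for all }\lambda>0.
\end{equation}
The case of tiling domains goes back to P\'olya \cite{Polya61}. Filonov, Levitin, Polterovich, and Sher settled the conjecture for disks and sectors in \cite{FLPS23}, and for annuli in \cite{FLPS26}. A proof for all simply connected planar domains appears in the recent preprint of Tang and Wang \cite{TW}. Annuli lie outside that class, and slitting an annulus does not help, since it raises the eigenvalues.

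\subsection{Main result}

By scaling, it is enough to consider the annuli
\[
A_r:=\left\{x\in\mathbb{R}^2: r<|x|<1\right\},\qquad 0<r<1,
\]
of area $\pi(1-r^2)$. We abbreviate $\mathcal{N}_r(\lambda):=\mathcal{N}^\Dir_{A_r}(\lambda)$. The purpose of this paper is to give a new and much simpler proof of \eqref{eq:Polya} for these domains.

\begin{theorem}[{\cite[Theorem 1.1]{FLPS26}}]\label{thm:main}
For all $r\in(0,1)$ and all $\lambda>0$,
\[
\mathcal{N}_r(\lambda)<\frac{1-r^2}{4}\lambda^2.
\]
\end{theorem}

\begin{remark}
We know of two earlier proofs of Theorem \ref{thm:main}. Both use bounds on Bessel phase functions to pass to a count of lattice points under a curve which is partly concave and partly convex. In \cite{FLPS26}, five regions of the $(r,\lambda)$-plane are treated by separate arguments, and the remaining set is covered by a rigorous computation involving 8,473 lattice sums. Li \cite{Li} removes the need for a computer by a case-by-case analysis of quadrature errors for the inverse of the function defining the curve. These methods also give results which we do not recover here: a two-term bound for the disk in \cite{FLPS26}, and the inequality for spherical shells of every dimension in \cite{Li}.
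\end{remark}

\subsection{Ideas of the proof}

We fix the frequency $\lambda$ and treat the angular momentum as the spectral parameter. In polar coordinates $(\rho,\psi)$, the function $\rho^{|m|}g(\rho)\er^{\ir m\psi}$, $m\in\mathbb{Z}$, solves $-\Delta u=\lambda^2u$ precisely when
\begin{equation}\label{eq:ode}
g''+\frac{s}{\rho}\,g'+\lambda^2g=0
\end{equation}
with $s=2|m|+1$. The coefficient $s$ enters \eqref{eq:ode} linearly, and it equals the number of integers between $-|m|$ and $|m|$ inclusive. This suggests estimating the \emph{number} of eigenvalues by a \emph{sum} of values of $s$. In doing so, we relax the Dirichlet condition at the inner radius.

\begin{definition}\label{def:adm}
Let $r\in(0,1)$ and $\lambda>0$. A real number $s$ is an \emph{admissible exponent} if equation \eqref{eq:ode} has a non-zero solution on $[r,1]$ such that
\begin{equation}\label{eq:bc}
g'(r)=0,\qquad g(1)=0.
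\end{equation}
\end{definition}

The variational principle and the intermediate value theorem show that $\mathcal{N}_r(\lambda)$ does not exceed a sum of distinct admissible exponents. Theorem \ref{thm:main} is thus reduced to the following bound.

\begin{theorem}\label{thm:sum}
Let $r\in(0,1)$ and $\lambda>0$, and let $s_1,\dots,s_K$, $K\ge1$, be distinct admissible exponents. Then
\[
s_1+\dots+s_K<\frac{1-r^2}{4}\lambda^2.
\]
\end{theorem}

To prove it, we realise $s_1,\dots,s_K$ as the eigenvalues of an operator on a $K$-dimensional space. For a suitable inner product, the quadratic form of this operator consists of just two boundary terms, only one of which is positive, and the bound on the trace follows at once.

\begin{remark}\label{rem:credit}
Several ingredients have precedents. Counting the angular momenta separately for each radial index is also a step in \cite[\S4]{Li}. The closest work in spirit is that of Baur \cite{Baur}, who obtains an exact counting formula and P\'olya's inequality for the disk from a sum rule for the zeros of $J_\nu(\lambda)$ as a function of $\nu$. The area arises as a trace, for different and infinite-dimensional operators, in \cite{TW} and in the paper of Speciel \cite{Spe}. Theorem \ref{thm:sum} and the choice of conditions \eqref{eq:bc} were suggested by the trace formula for the Zakharov--Shabat system \cite{ZS,FT}, see Remark \ref{rem:ZS}. Estimating a sum of eigenvalues through the symmetric part of an operator is a standard device \cite{GK,Han}, and the energy identity behind \eqref{eq:form} is the one used in Sonin's theorem \cite[\S7.31]{Sze}. None of these results is assumed in the proofs below.
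\end{remark}

With minor changes, the argument gives a more general statement.

\begin{theorem}\label{thm:general}
Let $r\in(0,1)$, $\alpha\in\mathbb{R}$, and let $w\in C^\infty[r,1]$ be positive and non-decreasing. For every $\lambda>0$, the number of eigenvalues $\Lambda\le\lambda^2$, counted with multiplicities, of the problem
\begin{equation}\label{eq:general}
-\left(\partial_\rho^2+\frac1\rho\,\partial_\rho+\frac1{\rho^2}(\partial_\psi-\ir\alpha)^2\right)u=\Lambda\,w(\rho)\,u\quad\text{in }A_r,\qquad u|_{\partial A_r}=0,
\end{equation}
is strictly less than $\frac{\lambda^2}{4\pi}\int_{A_r}w(|x|)\,\dr x$.
\end{theorem}

The case $w\equiv1$ is P\'olya's inequality for Aharonov--Bohm annuli, first proved in \cite[Theorem 1.2]{Li}.

\subsection{Plan of the paper}

In \S\ref{sec:trace}, we prove Theorem \ref{thm:sum}. In \S\ref{sec:count}, we deduce Theorem \ref{thm:main} from it, using only separation of variables and textbook facts about regular Sturm--Liouville problems. These two sections contain the entire proof of the main result. The changes needed for Theorem \ref{thm:general} are given in \S\ref{sec:general}.

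\section{Sums of admissible exponents via a finite-dimensional trace}\label{sec:trace}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
For each $k$, let $g_k$ be a non-zero real solution of \eqref{eq:ode}, \eqref{eq:bc} with $s=s_k$. Define a linear operator $T$ on $C^\infty[r,1]$ by
\[
(Tg)(\rho):=\int_\rho^1 t\left(g''(t)+\lambda^2g(t)\right)\dr t.
\]
By \eqref{eq:ode} and the condition $g_k(1)=0$,
\[
(Tg_k)(\rho)=-s_k\int_\rho^1g_k'(t)\,\dr t=s_k\,g_k(\rho).
\]
Since the $s_k$ are distinct, the $g_k$ are linearly independent. Their real span $W$ is therefore a $K$-dimensional invariant subspace of $T$, and
\begin{equation}\label{eq:trace}
\tr\left(T|_W\right)=s_1+\dots+s_K.
\end{equation}

Every function in $W$ satisfies \eqref{eq:bc}. In particular, $W$ contains no non-zero constants, and so
\[
\langle f,g\rangle:=\int_r^1f'(\rho)\,g'(\rho)\,\frac{\dr\rho}{\rho}
\]
is an inner product on $W$. For $g\in W$, we have $(Tg)'=-\rho\left(g''+\lambda^2g\right)$, and \eqref{eq:bc} gives
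\begin{equation}\label{eq:form}
2\langle Tg,g\rangle=-2\int_r^1\left(g''+\lambda^2g\right)g'\,\dr\rho
=-\Big[(g')^2+\lambda^2g^2\Big]_r^1=\lambda^2g(r)^2-g'(1)^2.
\end{equation}
Also, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
g(r)^2=\left(\int_r^1g'\,\dr\rho\right)^2\le\langle g,g\rangle\int_r^1\rho\,\dr\rho=\frac{1-r^2}{2}\,\langle g,g\rangle.
\end{equation}

The subspace $\{g\in W:g(r)=0\}$ has codimension at most one, so $W$ has an orthonormal basis $e_1,\dots,e_K$ with $e_k(r)=0$ for $k\ge2$. Computing the trace \eqref{eq:trace} in this basis and using \eqref{eq:form} and \eqref{eq:CS}, we get
\begin{equation}\label{eq:final}
2\sum_{k=1}^Ks_k=\sum_{k=1}^K2\langle Te_k,e_k\rangle
=\lambda^2e_1(r)^2-\sum_{k=1}^Ke_k'(1)^2
\le\frac{1-r^2}{2}\lambda^2-\sum_{k=1}^Ke_k'(1)^2.
\end{equation}
Finally, $g_1$ is a non-zero solution of \eqref{eq:ode} with $g_1(1)=0$, hence $g_1'(1)\ne0$ by uniqueness for the initial value problem. As $g_1$ is a linear combination of the $e_k$, the last sum in \eqref{eq:final} is strictly positive, and the theorem follows.
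\end{proof}

\begin{remark}\label{rem:ZS}
We explain the connection mentioned in Remark \ref{rem:credit}. In the variables $t=\log\rho$, $v_1=\lambda\rho^{s/2}g(\rho)$, $v_2=\rho^{s/2}g'(\rho)$, equation \eqref{eq:ode} becomes the focusing Zakharov--Shabat system
\[
\frac{\dr v_1}{\dr t}=\kappa v_1+qv_2,\qquad\frac{\dr v_2}{\dr t}=-qv_1-\kappa v_2,\qquad\text{with }\kappa=\frac s2,\quad q(t)=\lambda\er^t.
\]
Extend $q$ by zero outside $[\log r,0]$. For $s>0$, conditions \eqref{eq:bc} say exactly that the solution decays as $t\to\pm\infty$. For such bound states, the first trace formula \cite{ZS,FT} implies $4\sum_k\kappa_k\le\int_{\mathbb{R}}q^2\,\dr t$. This is the non-strict form of Theorem \ref{thm:sum} for positive exponents.
\end{remark}

\section{The eigenvalue counting function and the admissible exponents}\label{sec:count}

Fix $r\in(0,1)$. For a real $s\ge1$, consider the equation
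\begin{equation}\label{eq:SL}
-\left(\rho^sg'\right)'=\Lambda\rho^sg\qquad\text{on }[r,1],
\end{equation}
which is \eqref{eq:ode} with $\Lambda$ in place of $\lambda^2$. Let $\Lambda_k^\Dir(s)$ and $\Lambda_k^\mix(s)$, $k\in\mathbb{N}$, be its eigenvalues, in increasing order, under the conditions $g(r)=g(1)=0$ and under conditions \eqref{eq:bc}, respectively. Both problems are regular Sturm--Liouville problems with separated boundary conditions. Hence, see \cite[Chapters V and VI]{CH}, their eigenvalues are simple and are given by the variational principle
\begin{equation}\label{eq:minmax}
\Lambda_k^\bullet(s)=\min_{\substack{L\subset X^\bullet\\ \dim L=k}}\ \max_{g\in L\setminus\{0\}}\mathtt{R}_s[g],\qquad
\mathtt{R}_s[g]:=\frac{\int_r^1\rho^s(g')^2\,\dr\rho}{\int_r^1\rho^sg^2\,\dr\rho},\qquad\bullet\in\{\Dir,\mix\},
\end{equation}
where $X^\Dir:=H^1_0(r,1)$ and $X^\mix:=\left\{g\in H^1(r,1):g(1)=0\right\}$, and all functions are real-valued.

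For $\nu\ge0$ and $f=\rho^\nu g$, we have
\begin{equation}\label{eq:subst}
f''+\frac1\rho f'-\frac{\nu^2}{\rho^2}f=\rho^\nu\left(g''+\frac{2\nu+1}{\rho}g'\right).
\end{equation}
Expanding in the Fourier modes $\er^{\ir m\psi}$ and using \eqref{eq:subst} with $\nu=|m|$, we see that the Dirichlet spectrum of $A_r$, with multiplicities, consists of the numbers $\Lambda_k^\Dir(2|m|+1)$, $(m,k)\in\mathbb{Z}\times\mathbb{N}$. Therefore,
\begin{equation}\label{eq:count}
\mathcal{N}_r(\lambda)=\sum_{k=1}^\infty\#M_k,\qquad\text{where }M_k:=\left\{m\in\mathbb{Z}:\Lambda_k^\Dir(2|m|+1)\le\lambda^2\right\}.
\end{equation}

\begin{lemma}\label{lem:mix}
For each $k\in\mathbb{N}$, the function $s\mapsto\Lambda_k^\mix(s)$ is continuous on $[1,\infty)$, and
\[
\frac{(s+1)^2}{4}\le\Lambda_k^\mix(s)\le\Lambda_k^\Dir(s).
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:minmax}, as $X^\Dir\subset X^\mix$. If $\delta>0$, then $r^\delta\le\rho^\delta\le1$ on $[r,1]$, so that $r^\delta\,\mathtt{R}_s[g]\le\mathtt{R}_{s+\delta}[g]\le r^{-\delta}\,\mathtt{R}_s[g]$. By \eqref{eq:minmax}, the same inequalities relate $\Lambda_k^\mix(s+\delta)$ to $\Lambda_k^\mix(s)$, which proves continuity. Lastly, for $g\in X^\mix$, integration by parts and the bound $\rho\le1$ give
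\[
(s+1)\int_r^1\rho^sg^2\,\dr\rho=-r^{s+1}g(r)^2-2\int_r^1\rho^{s+1}gg'\,\dr\rho
\le2\left(\int_r^1\rho^sg^2\,\dr\rho\right)^{1/2}\left(\int_r^1\rho^s(g')^2\,\dr\rho\right)^{1/2}.
\]
Thus $\mathtt{R}_s[g]\ge(s+1)^2/4$ whenever $g\ne0$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\mathcal{N}_r(\lambda)$ is finite, so are the sets $M_k$ in \eqref{eq:count} and the set $\mathcal{K}:=\{k\in\mathbb{N}:M_k\ne\varnothing\}$. If $\mathcal{K}$ is empty, there is nothing to prove. Otherwise, for $k\in\mathcal{K}$ let $\nu_k:=\max\{|m|:m\in M_k\}$. Then
\[
\#M_k\le2\nu_k+1\qquad\text{and}\qquad\Lambda_k^\mix(2\nu_k+1)\le\Lambda_k^\Dir(2\nu_k+1)\le\lambda^2.
\]
By Lemma \ref{lem:mix}, $\Lambda_k^\mix(s)$ is continuous and tends to infinity with $s$. Hence there exists
\[
s_k\ge2\nu_k+1\qquad\text{such that}\qquad\Lambda_k^\mix(s_k)=\lambda^2.
\]
Each $s_k$ is an admissible exponent. They are distinct: if $s_j=s_k$ with $j\ne k$, then $\lambda^2$ would be a multiple eigenvalue of \eqref{eq:SL}, \eqref{eq:bc} for this value of $s$. Theorem \ref{thm:sum} now yields
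\[
\mathcal{N}_r(\lambda)\le\sum_{k\in\mathcal{K}}(2\nu_k+1)\le\sum_{k\in\mathcal{K}}s_k<\frac{1-r^2}{4}\lambda^2.\qedhere
\]
\end{proof}

\section{Annuli with a magnetic flux and a radial density}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Replace $\lambda^2g$ by $\lambda^2wg$ in \eqref{eq:ode}, and hence in Definition \ref{def:adm}, as well as in the definition of $T$. Then \eqref{eq:trace} still holds. Equip $W$ with the inner product $\langle f,g\rangle:=\int_r^1\frac{f'g'}{\rho w}\,\dr\rho$. As $w'\ge0$, in place of \eqref{eq:form} and \eqref{eq:CS} we obtain
\[
2\langle Tg,g\rangle=\lambda^2g(r)^2-\frac{g'(1)^2}{w(1)}-\int_r^1\frac{w'}{w^2}(g')^2\,\dr\rho\le\lambda^2g(r)^2-\frac{g'(1)^2}{w(1)}
\]
and $g(r)^2\le\langle g,g\rangle\int_r^1\rho w\,\dr\rho$. Taking the trace as in \eqref{eq:final}, we conclude that distinct admissible exponents satisfy
\begin{equation}\label{eq:sumw}
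s_1+\dots+s_K<\frac{\lambda^2}{2}\int_r^1\rho w\,\dr\rho=\frac{\lambda^2}{4\pi}\int_{A_r}w(|x|)\,\dr x.
\end{equation}

Next, insert the factor $w$ in the right-hand side of \eqref{eq:SL} and under the integral in the denominator of $\mathtt{R}_s$. Since $w\le w(1)$, Lemma \ref{lem:mix} remains true with the lower bound $(s+1)^2/(4w(1))$. By \eqref{eq:subst} with $\nu=|m-\alpha|$, the counting function of \eqref{eq:general} is given by \eqref{eq:count} with $|m-\alpha|$ in place of $|m|$. For each non-empty $M_k$, set $\nu_k:=\max\{|m-\alpha|:m\in M_k\}$. The interval $[\alpha-\nu_k,\alpha+\nu_k]$ contains at most $2\nu_k+1$ integers, so again $\#M_k\le2\nu_k+1$. As in the proof of Theorem \ref{thm:main}, there are distinct admissible exponents $s_k\ge2\nu_k+1$, and \eqref{eq:sumw} completes the proof.
\end{proof}

\begin{remark}
Taking $\alpha=0$ and $w(\rho)=4R^2\left(1-R^2\rho^2\right)^{-2}$, $0<R<1$, gives \eqref{eq:Polya} for all concentric geodesic annuli in the hyperbolic plane. For hyperbolic balls, a stronger inequality is proved in \cite{DZ}.

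The monotonicity assumption in Theorem \ref{thm:general} cannot simply be dropped. For $\alpha=0$ and $w(\rho)=\rho^{-2}$, problem \eqref{eq:general} describes a flat cylinder of height $h=\log\frac1r$, with area $2\pi h$ and first eigenvalue $\pi^2/h^2$. Inequality \eqref{eq:Polya} then fails for $h>\pi^2/2$, cf.\ \cite{FW}.
\end{remark}

\end{document}
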